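\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Lt}{\otimes^{\mathbb L}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Udim}{\text{-}\overline{\mathrm{dim}}\,}
\newcommand{\Ldim}{\text{-}\underline{\mathrm{dim}}\,}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbb{R}Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\LSdim}{\underline{\mathrm{Sdim}}}
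\DeclareMathOperator{\USdim}{\overline{\mathrm{Sdim}}}

\title[Semi-continuity of Serre dimension]
{A short proof of the semi-continuity of Serre dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Elagin and Lunts on the
semi-continuity of the upper and lower Serre dimensions in families.
It applies to all smooth and compact dg algebras over any commutative
ring. In particular it removes the restriction on the grading, as they
expected to be possible.
\end{abstract}

\maketitle

\section{Introduction}

The upper and lower Serre dimensions, $\USdim$ and $\LSdim$, measure how
fast the powers of the Serre functor shift the objects of a triangulated
category. They were introduced by Elagin and Lunts in \cite{EL}. The main
theorem of that paper, \cite[Theorem 5.17]{EL}, concerns a smooth and
compact dg algebra $A$ over a commutative Noetherian ring $R$, its fibers
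$A_x$, and the subsets
\begin{equation}
\label{eq_subsets}
\{x\mid \USdim\Perf(A_x)\ge c\},\qquad
\{x\mid \LSdim\Perf(A_x)\le c\}
\end{equation}
of $\Spec R$, where $c\in\R$. It says that these subsets are

\begin{enumerate}
\item[(a)] always closed under specialization;
\item[(b)] Zariski closed, provided that $A^i=0$ for $i>0$.
\end{enumerate}

Right after the statement, Elagin and Lunts express the expectation that
(b) holds with no condition on the grading. We prove this stronger
assertion, which contains both (a) and (b).

\begin{theorem}[=Theorem \ref{theorem_main}]
Let $R$ be any commutative ring and $A$ a smooth and compact dg
$R$-algebra which is h-projective over $R$. Then the subsets
\eqref{eq_subsets} are Zariski closed for all $c\in\R$.
\end{theorem}

The proof rests on one inequality. Let $\nu$ be either the top degree of
the cohomology of a complex, or minus its bottom degree. By the K\"unneth
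formula, $\nu$ is additive under tensor products over a field. Smoothness
means that $\Lt_A$ is built from $\Lt_R$ by finitely many shifts, cones
and direct summands. Therefore
$$\nu\bigl((M\Lt_AN)_x\bigr)\le \nu(M_x)+\nu(N_x)+C$$
with a constant $C$ that does not depend on $M$, $N$ or $x$
(Lemma~\ref{lemma_key}). By Fekete's lemma, $\USdim$ and $-\LSdim$ are
then infima of upper semi-continuous functions, and the theorem follows.

The only earlier proof known to us is the one in \cite{EL}. For the lower
dimension it uses the above inequality for the top degree with $C=0$,
which is valid for negatively graded algebras \cite[Lemma 5.20]{EL}. Thus
the idea of deducing semi-continuity from subadditivity is due to Elagin
and Lunts. It is also the classical way to prove upper semi-continuity of
the spectral radius. The idea of getting uniform estimates by building
the diagonal bimodule from the free one is taken from Dimitrov, Haiden,
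Katzarkov and Kontsevich. They use it, together with Fekete's lemma, to
study entropy over a field \cite[Lemma 2.5, Theorem 2.6]{DHKK}; see also
\cite[Proposition 2.19(1), Lemma 6.9]{EL}. What we add is that, when this
is done over $R$, one constant serves all fibers and both ends of a
complex. As a result the proof needs no entropy, no Serre duality over
$R$, no inverse Serre bimodule, and no separate arguments for the two
dimensions or for (a) and (b).

Section~\ref{section_background} fixes notation and recalls standard
facts. The theorem is proved in Section~\ref{section_serre} and carried
over to other endofunctors in Section~\ref{section_endo}.
Section~\ref{section_compare} compares the two proofs. No result of
\cite{EL} is used.

\section{Background material and notation}
\label{section_background}

\subsection{Dg modules and their fibers}
For the basic theory of dg modules see \cite{Ke94}, \cite{Dr}.
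Throughout, $R$ is a commutative ring and $A$ is a dg $R$-algebra which
is h-projective as an $R$-complex. A \emph{bimodule} is a dg module over
$A^{\op}\otimes_RA$. We write $K^{\otimes n}$ for the $n$-th derived
tensor power over $A$ of a bimodule $K$.

We denote by $\Perf(A)$ the smallest thick subcategory containing $A$ in
the derived category $D(A)$ of right dg modules. The objects of
$\Perf(R)$ are the \emph{perfect} $R$-complexes. They are the complexes
quasi-isomorphic, locally on $\Spec R$ or equivalently globally, to
bounded complexes of finitely generated projective modules
\cite[Section 2]{TT}. The dg algebra $A$ is \emph{compact} if it is
perfect over $R$. It is \emph{smooth} if the bimodule $A$ lies in the
thick subcategory of $D(A^{\op}\otimes_RA)$ generated by the free
bimodule $A\otimes_RA$.

For $x\in\Spec R$ with residue field $k(x)$ we put $(-)_x=(-)\Lt_Rk(x)$.
This functor takes the free and the diagonal bimodules over $A$ to the
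free and the diagonal bimodules over $A_x=A\otimes_Rk(x)$. So if $A$ is
smooth and compact, then so is $A_x$.

Passing to fibers commutes with tensor powers:
\begin{equation}
\label{eq_power}
(K^{\otimes n})_x\simeq (K_x)^{\otimes n},
\end{equation}
where the power on the right is over $A_x$. Indeed, we may take $K$ to be
a semi-free bimodule. Since $A$ is h-flat over $R$, such a $K$ is h-flat
over $R$ and over $A$ on either side, and $K\otimes_Rk(x)$ is again
semi-free. Then all tensor products in \eqref{eq_power} are the ordinary
ones, for which the formula is clear.

Put $A^*=\Hom_R(A,R)$. If $A$ is compact, the natural map of
$A_x$-bimodules $A^*\otimes_Rk(x)\to\Hom_{k(x)}(A_x,k(x))$ gives a
quasi-isomorphism
\begin{equation}
\label{eq_dual}
(A^*)_x\simeq (A_x)^*.
\end{equation}
This holds because the $R$-complex $A$, being h-projective and perfect,
is homotopy equivalent to a bounded complex of finitely generated
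projective modules.

\subsection{Top and bottom degrees}
For a complex $V$ let $\sup V$ and $\inf V$ be the supremum and the
infimum of $\{i\mid H^i(V)\ne0\}$. From now on \emph{$\nu$ denotes either
of the two functions}
$$\nu(V)=\sup V,\qquad \nu(V)=-\inf V.$$
Both are equal to $-\infty$ on acyclic complexes. For a perfect
$R$-complex $P$ we put $\nu_x(P)=\nu(P_x)\in\Z\cup\{-\infty\}$.

A function $f\colon\Spec R\to\R\cup\{-\infty\}$ is \emph{upper
semi-continuous} if the set $\{f\ge c\}$ is closed for each $c\in\R$. An
infimum of such functions is upper semi-continuous, because
$\{\inf_n f_n\ge c\}=\bigcap_n\{f_n\ge c\}$.

\begin{lemma}
\label{lemma_nu}
Let $P,P',P''$ be perfect $R$-complexes.
\begin{enumerate}
\item One has $\nu_x(P[\pm1])\le\nu_x(P)+1$ and
$\nu_x(P)\le\nu_x(P\oplus P')$. If $P'\to P\to P''\to P'[1]$ is a
distinguished triangle, then $\nu_x(P)\le\max\{\nu_x(P'),\nu_x(P'')\}$.
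\item The complex $P\Lt_RP'$ is perfect, and
$\nu_x(P\Lt_RP')=\nu_x(P)+\nu_x(P')$.
\item The function $x\mapsto\nu_x(P)$ is upper semi-continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the long exact cohomology sequence, and (2) from
the K\"unneth formula over $k(x)$. Part (3) is local, so let $P$ be a
bounded complex of free modules of finite rank. Then $H^i(P_x)\ne0$ if
and only if $\rk d^{i-1}_x+\rk d^i_x<\rk P^i$. This is a closed condition
on $x$: it is the vanishing of the minors of size $\rk P^i$ of the matrix
$d^{i-1}\oplus d^i$. The set $\{x\mid\nu_x(P)\ge c\}$ is a finite union
of such closed sets.
\end{proof}

\subsection{Subadditive sequences}
We need Fekete's lemma \cite{Fe} with the value $-\infty$ allowed.

\begin{lemma}
\label{lemma_fekete}
If $a_n\in\R\cup\{-\infty\}$ satisfy $a_{m+n}\le a_m+a_n$ for all
$m,n\ge1$, then $\lim_n a_n/n=\inf_n a_n/n$.
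\end{lemma}

\begin{proof}
Fix $m$. For $n>m$ write $n=qm+r$ with $1\le r\le m$. Then
$a_n\le qa_m+a_r$, so $\limsup_n a_n/n\le a_m/m$. Now take the infimum
over $m$.
\end{proof}

\section{Serre dimension}
\label{section_serre}

\subsection{The definition}
In this subsection $B$ is a smooth and compact dg algebra over a field
$k$. A \emph{generator} of $\Perf(B)$ is an object that lies in no proper
thick subcategory. The \emph{Serre functor} $S$ of $\Perf(B)$ is
determined by functorial isomorphisms $\Hom(N,S(M))\simeq\Hom(M,N)^*$.

\begin{definition}[{\cite[Definitions 5.3 and 6.4]{EL}}]
Let $F$ be a triangulated endofunctor of $\Perf(B)$ and let $G,G'$ be
generators. Put
\begin{align*}
F\Udim\Perf(B)&=\limsup_{n\to\infty}\frac{-\inf\RHom_B(G,F^n(G'))}n,\\
F\Ldim\Perf(B)&=\liminf_{n\to\infty}\frac{-\sup\RHom_B(G,F^n(G'))}n.
\end{align*}
For $F=S$ these are the \emph{upper} and \emph{lower Serre dimensions}
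$\USdim\Perf(B)$ and $\LSdim\Perf(B)$.
\end{definition}

The choice of generators is irrelevant. Indeed, consider the objects $X$
for which there is a constant $c$ with
$$\nu(\RHom_B(X,F^n(G')))\le\nu(\RHom_B(G,F^n(G')))+c
\quad\text{for all } n.$$
They form a thick subcategory containing $G$, so every object has this
property. The same argument applies to the second generator.

The next lemma is well known, see \cite{Sh}. We include the usual proof.

\begin{lemma}
\label{lemma_serre}
For a $B$-bimodule $K$ with finite dimensional total cohomology, the
functor $\Phi_K=(-)\Lt_BK$ preserves $\Perf(B)$. The Serre functor is
$\Phi_{B^*}$.
\end{lemma}

\begin{proof}
The right module $K\Lt_BE$ lies in $\Perf(B)$ for $E=B\otimes_kB$, hence
by smoothness for $E=B$. So $\Phi_K(B)=K\in\Perf(B)$, which gives the
first claim. Let $M,N\in\Perf(B)$ and $M^\vee=\RHom_B(M,B)$. The
canonical maps $M\Lt_BB^*\to(M^\vee)^*$ and
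$N\Lt_BM^\vee\to\RHom_B(M,N)$ are isomorphisms for $M=B$, hence for all
$M\in\Perf(B)$. By adjunction,
\[\RHom_B(N,M\Lt_BB^*)\simeq(N\Lt_BM^\vee)^*\simeq\RHom_B(M,N)^*.
\qedhere\]
\end{proof}

Taking $G=G'=B$ in the definition, we get
\begin{equation}
\label{eq_dim}
\limsup_{n\to\infty}\frac{\nu(K^{\otimes n})}n=
\begin{cases}
\Phi_K\Udim\Perf(B)&\text{for }\nu=-\inf,\\
-\bigl(\Phi_K\Ldim\Perf(B)\bigr)&\text{for }\nu=\sup.
\end{cases}
\end{equation}

\subsection{Behavior in families}
In this subsection the dg $R$-algebra $A$ is smooth and compact.

\begin{theorem}
\label{theorem_main}
The functions $x\mapsto\USdim\Perf(A_x)$ and
$x\mapsto-\LSdim\Perf(A_x)$ are upper semi-continuous on $\Spec R$. In
other words, the subsets \eqref{eq_subsets} are Zariski closed for all
$c\in\R$.
\end{theorem}

We begin with the inequality announced in the introduction.

\begin{lemma}
\label{lemma_key}
There is an integer $C$ with the following property. If a right dg
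$A$-module $M$ and a left dg $A$-module $N$ are perfect over $R$, then
$M\Lt_AN$ is perfect over $R$ and, for both choices of $\nu$,
$$\nu_x(M\Lt_AN)\le\nu_x(M)+\nu_x(N)+C
\qquad\text{for all }x\in\Spec R.$$
\end{lemma}

\begin{proof}
Say that an integer $C$ is a \emph{bound} for a bimodule $E$ if the
assertion holds, for all $M$ and $N$, with $M\Lt_AE\Lt_AN$ in place of
$M\Lt_AN$. We have to show that the bimodule $A$ has a bound.

The free bimodule has the bound $0$ by Lemma~\ref{lemma_nu}(2), since
$$M\Lt_A(A\otimes_RA)\Lt_AN\simeq M\Lt_RN.$$
For each $M$ and $N$ the functor $E\mapsto M\Lt_AE\Lt_AN$ from
$D(A^{\op}\otimes_RA)$ to $D(R)$ is triangulated, and $\Perf(R)$ is
thick in $D(R)$. So Lemma~\ref{lemma_nu}(1) gives the following rules. If
$C$ is a bound for $E$, then $C+1$ is a bound for $E[\pm1]$, and $C$ is a
bound for every direct summand of $E$. If $E'\to E\to E''\to E'[1]$ is a
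distinguished triangle and $C',C''$ are bounds for $E',E''$, then
$\max\{C',C''\}$ is a bound for $E$.

Hence the bimodules that have a bound form a thick subcategory containing
$A\otimes_RA$. By smoothness it contains $A$.
\end{proof}

\begin{proposition}
\label{prop_limit}
Let $K$ be a bimodule which is perfect over $R$, and let $C$ be as in
Lemma~\ref{lemma_key}. Then
\begin{equation}
\label{eq_inf}
\lim_{n\to\infty}\frac{\nu((K_x)^{\otimes n})}n=
\inf_{n\ge1}\frac{\nu_x(K^{\otimes n})+C}n,
\end{equation}
and this is an upper semi-continuous function of $x$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lemma_key} to
$K^{\otimes(m+n)}\simeq K^{\otimes m}\Lt_AK^{\otimes n}$. It shows by
induction that all the powers $K^{\otimes n}$ are perfect over $R$. It
also shows that the numbers $a_n(x)=\nu_x(K^{\otimes n})+C$ satisfy
$$a_{m+n}(x)\le a_m(x)+a_n(x).$$
Now \eqref{eq_inf} follows from Lemma~\ref{lemma_fekete} and
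\eqref{eq_power}. Each function $a_n/n$ is upper semi-continuous by
Lemma~\ref{lemma_nu}(3), hence so is their infimum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem_main}]
The bimodule $K=A^*$ is perfect over $R$, so
Proposition~\ref{prop_limit} applies to it. By \eqref{eq_dual} and
Lemma~\ref{lemma_serre}, $\Phi_{K_x}$ is the Serre functor of
$\Perf(A_x)$. By \eqref{eq_dim}, the function \eqref{eq_inf} is
$\USdim\Perf(A_x)$ for $\nu=-\inf$ and $-\LSdim\Perf(A_x)$ for
$\nu=\sup$.
\end{proof}

\begin{remark}
We have also shown that the Serre dimensions are limits. They are finite
whenever $\Perf(A_x)\ne0$. Indeed, $S$ kills no nonzero object, because
$\Hom(M,S(M))\simeq\Hom(M,M)^*$. Hence $\LSdim\le\USdim$, and the term
$n=1$ in \eqref{eq_inf} gives
$$-\sup (A_x)^*-C\le\LSdim\Perf(A_x)\le\USdim\Perf(A_x)
\le-\inf (A_x)^*+C.$$
If $\Perf(A_x)=0$, then $\USdim=-\infty$ and $\LSdim=+\infty$. The
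theorem and its proof allow such fibers.
\end{remark}

\section{Dimension with respect to an endofunctor}
\label{section_endo}

In \cite[Theorem 6.15]{EL} the Serre functor is replaced by $\Phi_K$ for
$K\in\Perf(A^{\op}\otimes_RA)$. Semi-continuity is stated there for $A$
concentrated in degree zero and, in the case of the upper dimension, for
$\Phi_K$ an autoequivalence. Neither assumption is needed.

\begin{theorem}
Let $A$ be a smooth and compact dg $R$-algebra which is h-projective over
$R$, and let $K\in\Perf(A^{\op}\otimes_RA)$. Then for all $c\in\R$ the
subsets
$$\{x\mid\Phi_{K_x}\Udim\Perf(A_x)\ge c\},\qquad
\{x\mid\Phi_{K_x}\Ldim\Perf(A_x)\le c\}$$
of $\Spec R$ are Zariski closed.
\end{theorem}

\begin{proof}
The bimodule $A\otimes_RA$ is perfect over $R$, hence so is $K$. Apply
Proposition~\ref{prop_limit} and \eqref{eq_dim}.
\end{proof}

\section{Comparison of the two proofs}
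\label{section_compare}

Both proofs use the formula for the Serre functor over a field, the base
change isomorphisms \eqref{eq_power} and \eqref{eq_dual}, and the
semi-continuity of the cohomology of a perfect complex. Beyond this, the
proof in \cite{EL} has three steps.

\begin{enumerate}
\item The limits are shown to exist by comparing them with the slopes of
the entropy function of \cite{DHKK}, see \cite[Proposition 6.13]{EL}. Fan
and Filip \cite{FF} obtain the limits in the same way.
\item The lower dimension is treated by means of
\cite[Lemma 5.20]{EL}, which requires the negative grading.
\item The upper dimension is identified with minus the lower dimension
with respect to $S^{-1}$ \cite[Propositions 6.6 and 6.7]{EL}. To use this
in a family, the Serre functor is constructed over $R$, its inverse is
represented by a bimodule, and this bimodule is shown to commute with
base change \cite[Lemma 2.18, Proposition 2.19]{EL}.
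\end{enumerate}

Lemmas~\ref{lemma_key} and~\ref{lemma_fekete} replace all three steps.
The following example shows why allowing a constant makes the difference.

\begin{example}
Let $A=ke_1\oplus ke_2\oplus ka$ be the path algebra over a field $k$ of
the quiver with two vertices and one arrow $a=e_1ae_2$. Give $a$ the
degree $w$ and take the zero differential. This dg algebra is smooth and
compact. The modules $M=e_1A/ka$ and $N=Ae_2/ka$ are one-dimensional and
lie in degree zero. Since $M$ is quasi-isomorphic to the cone of
$e_2A[-w]\to e_1A$, and $e_1N=0$, $e_2N=k$, we get
$$M\Lt_AN\simeq k[1-w].$$
So the inequality of Lemma~\ref{lemma_key} with $C=0$ fails for
$\nu=\sup$ when $w\ge2$. This is why step (2) restricts the grading. For
$\nu=-\inf$ it fails already when $w=0$, so step (2) cannot be applied
directly to the upper dimension.
\end{example}

\begin{remark}
Theorem~\ref{theorem_main} cannot be reduced to the negatively graded
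case by a Morita equivalence. Over a field, the Hochschild chain complex
of a negatively graded dg algebra lies in cohomological degrees $\le0$,
and Hochschild homology is Morita invariant \cite[Section 5.3]{Ke06}. But
for the derived category of a smooth projective complex curve $X$ of
positive genus, the Hochschild--Kostant--Rosenberg theorem gives the
nonzero group $H^1(X,\mathcal O_X)$ in cohomological degree $1$.
\end{remark}

\end{document}
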